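\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2.5cm,right=3cm,bottom=2.5cm]{geometry}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Graphs with many edge colorings without monochromatic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graph $G$, let $c_{k,S_t}(G)$ be the number of $k$-colorings of its edges in which no star with $t$ edges is monochromatic, and let $c_{k,S_t}(n)$ be the maximum of this number over all graphs on $n$ vertices. Determining $c_{k,S_t}(n)$ is the Erd\H{o}s--Rothschild problem for stars. For two colors and all sufficiently large $t$, we prove that
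$c_{2,S_t}(G)\le c_{2,S_t}(K_{2t-4,2t-4})^{n/(4t-8)}$
for every $n$-vertex graph $G$, with equality only for disjoint unions of copies of $K_{2t-4,2t-4}$. For every fixed number $k$ of colors, we determine the growth rate $\lim_{n}c_{k,S_t}(n)^{1/n}$ up to a factor that tends to $1$ as $t$ grows.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. Given graphs $F$ and $G$ and an integer $k\ge2$, we write $c_{k,F}(G)$ for the number of $k$-colorings of the edges of $G$ that contain no monochromatic copy of $F$, and $c_{k,F}(n)$ for the largest value of $c_{k,F}(G)$ among $n$-vertex graphs $G$. The edges of an $F$-free graph may be colored arbitrarily, so that
\begin{equation}\label{eq:trivial}
c_{k,F}(n)\ge k^{\ex(n,F)},
\end{equation}
where $\ex(n,F)$ is the Tur\'an number of $F$.

Erd\H{o}s and Rothschild (see~\cite{Er74}) conjectured that \eqref{eq:trivial} is an equality when $k=2$, $F$ is a triangle and $n$ is large. Yuster~\cite{Yu96} confirmed this, and Alon, Balogh, Keevash and Sudakov~\cite{ABKS} extended the result to all complete graphs $F$ and $k\in\{2,3\}$. With more colors \eqref{eq:trivial} is no longer tight; see Pikhurko, Staden and Yilma~\cite{PSY}.

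Less is known when $F$ is bipartite. Hoppen, Kohayakawa and Lefmann treated matchings in~\cite{HKL12}, and other graphs with linear Tur\'an number in~\cite{HKL14}. A basic example is the star $S_t$ with $t$ edges, for which \eqref{eq:trivial} fails to be tight already for two colors. Taking disjoint unions shows that $c_{k,S_t}(n)$ is supermultiplicative in $n$, and hence the \emph{growth rate}
\[
b_{k,t}=\lim_{n\to\infty}c_{k,S_t}(n)^{1/n}=\sup_n c_{k,S_t}(n)^{1/n}
\]
exists. It was shown in~\cite{HKL14} that $b_{k,t}^2\le (k(t-1))!/((t-1)!)^k$. Colucci, Gy\H{o}ri and Methuku~\cite{CGM} improved this by a finer application of Shearer's entropy inequality. For fixed $k$, both upper bounds on $b_{k,t}$ have order $k^{k(t-1)/2}t^{-(k-1)/4}$. As far as we know, the value of $b_{k,t}$ has not been determined for any $t\ge3$, and neither has its order of magnitude as a function of $t$.

Our main result settles the case of two colors for all large stars.

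\begin{theorem}\label{thm:exact}
There is $t_0$ such that the following holds for all $t\ge t_0$ and $d=2t-4$. Every graph $G$ on $n$ vertices satisfies
\[
c_{2,S_t}(G)\le c_{2,S_t}(K_{d,d})^{n/(2d)},
\]
with equality if and only if every component of $G$ is a copy of $K_{d,d}$. In particular, $b_{2,t}=c_{2,S_t}(K_{d,d})^{1/(2d)}$.
\end{theorem}

Note that a graph admitting such a coloring may have degrees as large as $2t-2$, so the optimal degree is two below the largest possible one. Theorem~\ref{thm:exact} is a consequence of the following stability result.

\begin{theorem}\label{thm:stab}
There are $t_0$ and $\eps>0$ such that the following holds for all $t\ge t_0$ and $d=2t-4$. If $G$ has $n$ vertices, $m$ of which lie in components not isomorphic to $K_{d,d}$, then
\[
c_{2,S_t}(G)\le e^{-\eps m/t^3}\,c_{2,S_t}(K_{d,d})^{n/(2d)}.
\]
\end{theorem}

This also describes the extremal graphs when $2d$ does not divide $n$. Indeed, $\lfloor n/(2d)\rfloor$ copies of $K_{d,d}$ together with isolated vertices miss the bound of Theorem~\ref{thm:exact} by a factor of at most $2^{d^2}$. So, for every $n$, an extremal graph is a disjoint union of copies of $K_{d,d}$ and of a graph with $O(t^5)$ vertices.

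For an arbitrary number of colors we determine the growth rate asymptotically.

\begin{theorem}\label{thm:asy}
Let $k\ge2$ be fixed and let $j=\lfloor\sqrt k\rfloor+1$. Then, as $t\to\infty$,
\[
b_{k,t}=\left(1+O\!\left(\frac{\log t}{\sqrt t}\right)\right)\binom{j+k-1}{k-1}\frac{k^{(k(t-1)-j+1)/2}}{(2\pi t)^{(k-1)/2}}.
\]
\end{theorem}

For instance, $b_{2,t}=(3+o(1))\,2^{t-2}/\sqrt{\pi t}$. The expression in Theorem~\ref{thm:asy} is what one obtains for a regular graph of degree $k(t-1)-j$ by pretending that the constraints at different vertices are independent, as in Pauling's estimate for the entropy of ice~\cite{Pa}.

Our proofs start by writing the number of colorings as a Fourier integral with one variable for each vertex, as is customary in enumeration by degree sequence (see McKay and Wormald~\cite{MW}). For Theorem~\ref{thm:asy} we compare this integral with a Gaussian one. Isaev, McKay and Zhang~\cite{IMZ} made a comparison of this kind for Eulerian orientations, and our determinant estimate is in the spirit of Alon's bound on the number of spanning trees~\cite{Al}. For Theorem~\ref{thm:stab} the main step is to replace the oscillating integrand by a positive, log-concave one, with an error per vertex that is exponentially small in $t$. This step uses the expansion of Fortuin and Kasteleyn~\cite{FK}. It gives access to two tools from the study of graph homomorphisms: the bipartite swapping trick of Zhao~\cite{Zh} (see also~\cite{SSSZ}), and the entropy argument of Kahn~\cite{Ka} and Galvin and Tetali~\cite{GT}, of which we need a quantitative form.

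Section~\ref{sec:prel} contains notation, standard tools and a lower bound on $b_{k,t}$. In Section~\ref{sec:upper} we bound the number of colorings with prescribed color degrees. Theorems~\ref{thm:exact} and~\ref{thm:stab} are proved in Section~\ref{sec:extremal}, which does not depend on Section~\ref{sec:upper}, and Theorem~\ref{thm:asy} is proved in Section~\ref{sec:asy}. In Section~\ref{sec:final} we determine $b_{2,3}$ and discuss what remains open.

\section{Preliminaries}\label{sec:prel}

Throughout, $s=t-1$ and $d_v$ denotes the degree of a vertex $v$. A coloring is \emph{valid} if every color appears at most $s$ times at each vertex. Only graphs of maximum degree at most $ks$ have valid colorings, and in such a graph we call $j_v=ks-d_v$ the \emph{deficiency} of $v$.

Our lower bound comes from a first moment calculation in random lifts, a standard device (see Vontobel~\cite{Vo}).

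\begin{lemma}\label{lem:lower}
Let $1\le d\le ks$, and let $A$ be the number of words in $[k]^d$ in which no letter occurs more than $s$ times. Then $b_{k,t}\ge Ak^{-d/2}$.
\end{lemma}

\begin{proof}
Let $N$ be a multiple of $A$. Replace each vertex of $K_{d,d}$ by a class of $N$ vertices, and each edge by an independent, uniformly random perfect matching between the corresponding classes. In every class, assign each of the $A$ words to $N/A$ vertices, and read a word as a proposal of colors for the $d$ incident edges. There are $(N!/((N/A)!)^A)^{2d}$ such assignments.

By symmetry, in every class each color is proposed $N/k$ times for each incident matching. Hence the two ends of every edge of a given matching agree with probability $((N/k)!)^k/N!$. Assignments that agree on all edges yield distinct valid colorings. By Stirling's formula, the expected number of valid colorings is therefore at least $(A^{2d}k^{-d^2})^{N}e^{-o(N)}$ as $N\to\infty$. The graph has $2dN$ vertices, and the lemma follows.
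\end{proof}

We shall use the following special case of the Brascamp--Lieb variance inequality.

\begin{theorem}[Brascamp and Lieb~\cite{BL}]\label{thm:BL}
Let $U\colon\R^n\to\R$ be smooth, and let $M$ be a positive definite matrix such that $\nabla^2U(x)-M$ is positive semidefinite for all $x$. If a random vector $x$ has density proportional to $e^{-U}$, then for every $a\in\R^n$
\[
\Var\langle a,x\rangle\le\langle a,M^{-1}a\rangle=\max_{y\ne0}\frac{\langle a,y\rangle^2}{\langle y,My\rangle}.
\]
\end{theorem}

We write $\KL(\mu\|\nu)$ for relative entropy and $I(X;Y)$ for mutual information. We need their nonnegativity, the chain rule, the fact that neither increases when coordinates are discarded, and Pinsker's inequality $\|\mu-\nu\|_1\le\sqrt{2\KL(\mu\|\nu)}$.

\section{An upper bound for prescribed color degrees}\label{sec:upper}

In this section $k$ is fixed and all constants may depend on $k$. Put
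\[
p(D)=k^{k/2}(2\pi D)^{-(k-1)/2}.
\]
By Stirling's formula, $D$ independent uniform colors have prescribed frequencies $D/k+O(1)$, with sum $D$, with probability $(1+O(1/D))\,p(D)$. We show that prescribing the frequencies at many vertices of any graph costs essentially this much per vertex.

\begin{theorem}\label{thm:point}
There are $C$ and $D_0$ with the following property. Let $D\ge D_0$ be an integer, let $G=(V,E)$ be a graph, and let $U\subseteq V$ satisfy $D\le d_v\le2D$ for all $v\in U$. Color $E$ uniformly at random with $k$ colors, and let $Y_v\in\Z^k$ list the numbers of edges of each color at $v$. Then, for any vectors $y_v\in\Z^k$,
\[
\mathbb P(Y_v=y_v\text{ for all }v\in U)\le\left(p(D)\,e^{C\log D/\sqrt D}\right)^{|U|}.
\]
\end{theorem}

\begin{proof}
The plan is to fix a few variables of a Fourier integral. This confines each remaining variable to a small ball, on which the integrand has a Gaussian majorant.

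Let $W$ be the hyperplane of vectors in $\R^k$ with coordinate sum zero, let $\Lambda$ be the orthogonal projection of $2\pi\Z^k$ onto $W$, and let $T=W/\Lambda$. This torus has volume $\omega=(2\pi)^{k-1}/\sqrt k$. We write $\|\theta\|$ for the distance from $\theta$ to $0$ in $T$. The function $\Phi(x)=|k^{-1}\sum_{l}e^{ix_l}|$ is well defined on $T$. By Fourier inversion, the probability in question is at most
\begin{equation}\label{eq:fourier}
\int_{T^U}\prod_{uv\in E}\Phi(\theta_u+\theta_v)\,d\theta,
\end{equation}
where $d\theta$ is the uniform probability measure and $\theta_v=0$ for $v\notin U$.

For $x\in W$ we have $\Phi(x)^2=1-|x|^2/k+O(|x|^4)$, and $\Phi<1$ on $T\setminus\{0\}$. Hence $\Phi(\theta)\le e^{-c_0\|\theta\|^2}$ on $T$ for some $c_0>0$. Set
\[
\rho^2=\log D/\sqrt D\qquad\text{and}\qquad h=\lceil4k\sqrt D/c_0\rceil .
\]
We claim that, for some $\beta=1-O(\rho^2)$ with $\beta\le1$ and every $a\in T$, there is $a'\in W$ such that
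\begin{equation}\label{eq:lin}
\Phi(a+y)\le\exp\left(-\beta|a'+y|^2/(2k)\right)\qquad\text{for all $y\in W$ with $|y|\le2\rho$.}
\end{equation}
Choose a constant $L>2$ with $c_0(L-2)^2\ge2/k$. If $\|a\|\le L\rho$, we take a shortest representative $a'$ of $a$ and use the expansion of $\Phi$. Otherwise $\Phi(a+y)\le e^{-c_0(L-2)^2\rho^2}\le e^{-|y|^2/(2k)}$, and $a'=0$ will do.

Next, select each vertex of $U$ independently with probability $2h/D$. By Chernoff's inequality, a given vertex of $U$ has fewer than $h$ neighbors that are selected or lie outside $U$ with probability at most $e^{-h/4}$. Deleting these vertices and the selected ones, we see that there is $U'\subseteq U$ with $|U\setminus U'|=O(|U|/\sqrt D)$ such that every $v\in U'$ has a set $N_v$ of $h$ neighbors outside $U'$.

Fix $\theta_u$ for all $u\notin U'$. For $v\in U'$, let $z_v\in T$ minimize $\sum_{u\in N_v}\|z+\theta_u\|^2$. The triangle inequality and the choice of $z_v$ give $h\|\theta_v-z_v\|^2\le4\sum_{u\in N_v}\|\theta_v+\theta_u\|^2$, so that
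\begin{equation}\label{eq:far}
\prod_{u\in N_v}\Phi(\theta_u+\theta_v)\le D^{-k}\qquad\text{whenever }\|\theta_v-z_v\|>\rho .
\end{equation}
We split the integral over $T^{U'}$ according to the set $B$ of those $v\in U'$ with $\|\theta_v-z_v\|>\rho$. Given $B$, fix also $\theta_v$ for $v\in B$. For $v\in X=U'\setminus B$ write $\theta_v=z_v+x_v$ with $|x_v|\le\rho$, and put $x_v=0$ for $v\notin X$.

Apply \eqref{eq:far} to the vertices of $B$, apply \eqref{eq:lin} with $y=x_u+x_v$ to every edge $uv$ that meets $X$, and bound the other factors by $1$. The exponent obtained from \eqref{eq:lin} is $-\beta/(2k)$ times a nonnegative quadratic polynomial. In each of the $k-1$ coordinates of $W$, its quadratic part has the matrix $M=\Delta+A$, where $\Delta$ is diagonal with entries $d_v$, $v\in X$, and $A$ is the adjacency matrix of $G[X]$. After completing the square, the integral over the variables in $X$ is at most
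\begin{equation}\label{eq:gauss}
D^{-k|B|}\,\omega^{-|X|}\,(2\pi k/\beta)^{(k-1)|X|/2}\,(\det M)^{-(k-1)/2}.
\end{equation}

To estimate the determinant, let $N=\Delta^{-1/2}A\Delta^{-1/2}$. The row sums of $\Delta^{-1}A$ are at most $1-h/(2D)$, so every eigenvalue $\lambda$ of $N$ satisfies $|\lambda|\le1-1/D$. In particular, $M$ is positive definite. For such $\lambda$,
\[
\lambda-\log(1+\lambda)\le\sum_{i\ge2}|\lambda|^i/i\le(1+\log D)\lambda^2 .
\]
Since $\tr N=0$ and $\tr N^2\le|X|/D$, we obtain $\det M\ge\left(De^{-(1+\log D)/D}\right)^{|X|}$. Thus \eqref{eq:gauss} is at most $D^{-k|B|}\left(p(D)e^{O(\rho^2)}\right)^{|X|}$.

Summing over $B$, we find that \eqref{eq:fourier} is at most
\[
\left(p(D)e^{O(\rho^2)}+D^{-k}\right)^{|U'|}=\left(p(D)e^{O(\rho^2)}\right)^{|U'|}.
\]
Finally, $p(D)^{-|U\setminus U'|}=e^{O(\rho^2|U|)}$, which gives the result.
\end{proof}

\section{Extremal graphs for two colors}\label{sec:extremal}

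In this section $k=2$, $d=2s-2=2t-4$ and $K=K_{d,d}$, and $d$ is assumed to be large. The letters $C$ and $\eta$ stand for positive absolute constants whose values may change from one occurrence to the next.

Here is an outline. We express the number of valid colorings of $G$ by an integral $J(G)$, and bound it in terms of a log-concave integral $Z(G)$. The error per vertex is exponentially small in $d$, and $J(K)$ and $Z(K)$ agree to the same precision. We then show that $K$ maximizes $Z$ among connected $d$-regular graphs, with a margin of order $d^{-3}$ per vertex, which absorbs these errors. Vertices of degree other than $d$ lose a constant factor each, and this pays for making the graph regular.

\subsection{An integral formula}

Let $G=(V,E)$ have $n$ vertices and maximum degree at most $2s$. Use the colors $\pm1$, and let $Y_v$ be the sum of the colors at $v$. Then $Y_v\equiv j_v\pmod 2$, and the coloring is valid if and only if $|Y_v|\le j_v$ for all $v$. For integers $Y\equiv j\pmod2$, the indicator of $|Y|\le j$ equals
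\[
\frac1\pi\int_{-\pi/2}^{\pi/2}e^{iY\theta}\,\frac{\sin((j+1)\theta)}{\sin\theta}\,d\theta .
\]
Put $f_j(\theta)=2^{-j/2}\sin((j+1)\theta)/\sin\theta$. Summing over all colorings and using $|E|=\sum_v(s-j_v/2)$, we get
\begin{equation}\label{eq:J}
c_{2,S_t}(G)=\left(\frac{2^s}{\pi}\right)^nJ(G),\qquad
J(G)=\int_{[-\pi/2,\pi/2]^V}\prod_{uv\in E}\cos(\theta_u+\theta_v)\prod_{v\in V}f_{j_v}(\theta_v)\,d\theta .
\end{equation}
Let $J^*(G)$ be the integral of the absolute value of this integrand. That function has period $\pi$ in each variable, so we regard the variables as points of the circle $\T=\R/\pi\Z$. From now on $\|\theta\|\in[0,\pi/2]$ is the distance from $\theta$ to $0$ in $\T$.

The largest value taken by any $f_j$ is $f_2(0)=3/2$, and this is why the optimal deficiency is $2$. More precisely, let $\gamma=0.98$ and $F_j=\gamma^{-|j-2|}|f_j|$.

\begin{lemma}\label{lem:num}
Let $j\ge0$ and $\theta\in\T$.
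\begin{itemize}
\item[(i)] We have $F_j(\theta)\le1.45$, unless $j=2$ and $\|\theta\|<\pi/8$.
\item[(ii)] If $\big|\|\theta\|-\pi/4\big|\le1/20$, then $F_j(\theta)\le1.1$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $F_j\le\gamma^{-|j-2|}(j+1)2^{-j/2}$. This bound is less than $1.05$ for $j=0$, it equals $\sqrt2/\gamma<1.45$ for $j\in\{1,3\}$, and it decreases for $j\ge3$. Moreover, $F_2(\theta)=|1/2+\cos2\theta|<1.21$ when $\|\theta\|\ge\pi/8$. This proves (i). In the range of (ii) we have $F_1(\theta)=\sqrt2|\cos\theta|/\gamma<1.08$, and $F_j(\theta)\le1/(2|\sin\theta|)<0.75$ for $j\ge2$.
\end{proof}

\subsection{A log-concave integral}

Fix $\delta=10^{-5}$. The functions $P_0=-\log f_2$ on $(-\pi/3,\pi/3)$ and $Q_0=-\log\cos$ on $(-\pi/2,\pi/2)$ satisfy
\[
P_0''(x)=\frac{4+2\cos2x}{f_2(x)^2}\ge1\qquad\text{and}\qquad Q_0''(x)=\frac1{\cos^2x}\ge1 .
\]
Let $P$ be a smooth even function on $\R$ such that $P=P_0$ for $|x|\le\delta/3$, $\delta\le P''\le P_0''$ for $|x|\le\delta/2$, and $P''=\delta$ for $|x|\ge\delta/2$. Obtain $Q$ from $Q_0$ in the same way, and set $g=e^{-P}$ and $q=e^{-Q}$. These functions have the following properties.
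\begin{itemize}
\item[(a)] We have $\delta\le P'',Q''\le3$ on $\R$. Moreover, $q(0)=1$ and $q$ decreases on $[0,\infty)$.
\item[(b)] On $[-\delta/3,\delta/3]$ we have $g=f_2$ and $q=\cos$.
\item[(c)] On $[-\pi/4,\pi/4]$ we have $g\ge f_2$ and $g\ge1.48$.
\item[(d)] On $[0,\pi/2]$ we have $\cos x\le q(x)$, and there is a constant $\kappa\in(0,1)$ with $\cos x\le\kappa q(x)$ on $[\delta,\pi/2]$.
\end{itemize}
Properties (a) and (b) are immediate. Property (c) holds because $P\le P_0$ and $P\le P(0)+2\delta$ on $[-\pi/4,\pi/4]$. Property (d) holds because $Q_0-Q$ is even and convex, vanishes at $0$ and is positive at $\delta$.

For any graph $H$, define
\[
Z(H)=\int_{\R^{V(H)}}\prod_{uv\in E(H)}q(x_u+x_v)\prod_{v\in V(H)}g(x_v)\,dx,
\]
and let $\mu_H$ be the probability measure whose density is proportional to this integrand. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:fold}
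Every graph $G=(V,E)$ of maximum degree at most $2s$ satisfies
\[
J^*(G)\le Z(G)\prod_{v\in V}\gamma^{|d_v-d|}\left(1+4e^{-\eta d_v}\right).
\]
\end{lemma}

\begin{proof}
We fold the circle onto an interval. Near a turning point of the fold two preimages are close together and their weights add up. To compensate for this, we prepare four folds with different turning points.

For $1\le i\le4$ let $\alpha_i=3^i\cdot10^{-4}$. Let $\psi_i$ be the continuous function on $[0,\pi/2]$ with $\psi_i(0)=0$ whose slopes are $1,-1,1,-1$ in this order, the changes occurring at $\pi/4-2\alpha_i$, $\pi/4-\alpha_i$ and $\pi/4+\alpha_i$. It is positive on $(0,\pi/2)$ and vanishes at $\pi/2$. Hence it extends to an odd $1$-Lipschitz map $\psi_i\colon\T\to[-\pi/4,\pi/4]$ with six turning points, under which every point has at most four preimages.

Let $R_i$ be the set of points within distance $2\delta$ of a turning point of $\psi_i$. The sets $R_1,\dots,R_4$ are disjoint and lie in the range of Lemma~\ref{lem:num}(ii). Let $h_i$ be equal to $1/2$ on $R_i$, to $2^{1/3}$ on the other three sets, and to $1$ elsewhere, so that $h_1h_2h_3h_4=1$. Note that $|j_v-2|=|d_v-d|$. By H\"older's inequality, there is an index $i$ for which
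\begin{equation}\label{eq:holder}
J^*(G)\le\prod_v\gamma^{|d_v-d|}\int_{\T^V}\prod_{uv\in E}|\cos(\theta_u+\theta_v)|\prod_{v}F_{j_v}(\theta_v)h_i(\theta_v)\,d\theta .
\end{equation}
Fix this $i$, write $\psi=\psi_i$, and put
\[
w_v(\theta)=\frac{F_{j_v}(\theta)h_i(\theta)}{g(\psi(\theta))}\qquad\text{and}\qquad\lambda=\frac{1.45}{1.48}<1 .
\]

We claim that, for every arc $L\subset\T$ of length $2\delta$ and every $x\in\R$,
\begin{equation}\label{eq:arc}
\sum_{\theta\in L,\ \psi(\theta)=x}w_v(\theta)\le
\begin{cases}\lambda&\text{if }\|\theta\|\ge\pi/8\text{ for all }\theta\in L,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
The arc contains at most one turning point, so the sum has at most two terms. If it has two, then $L\subseteq R_i$, and the sum is at most $1.1/1.48$ by Lemma~\ref{lem:num}(ii) and (c). Suppose it has one term $w_v(\theta)$. As $2^{1/3}\cdot1.1<1.45$, Lemma~\ref{lem:num} and (c) give $w_v(\theta)\le\lambda$, unless $j_v=2$ and $\|\theta\|<\pi/8$. In that case $\psi(\theta)=\theta$ and $w_v(\theta)=f_2(\theta)/g(\theta)\le1$. This proves \eqref{eq:arc}. In particular $w_v\le1$.

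Call an edge $uv$ \emph{tight} if $\|\theta_u+\theta_v\|<\delta$, and put $x_v=\psi(\theta_v)$. Since $\psi$ is odd and $1$-Lipschitz, we have $|x_u+x_v|\le\|\theta_u+\theta_v\|$. By (a) and (d),
\[
|\cos(\theta_u+\theta_v)|\le q(x_u+x_v)\left(\kappa+(1-\kappa)\mathbf 1[uv\text{ is tight}]\right).
\]
As $|\psi'|=1$ almost everywhere, the change of variables $x_v=\psi(\theta_v)$ shows that the integral in \eqref{eq:holder} is at most $Z(G)\sup_x\Xi(x)$, where
\[
\Xi(x)=\sum_{\theta}\prod_vw_v(\theta_v)\prod_{uv\in E}\left(\kappa+(1-\kappa)\mathbf 1[uv\text{ is tight}]\right)
\]
and the sum is over all $\theta\in\T^V$ with $\psi(\theta_v)=x_v$ for every $v$.

Fix $x\in[-\pi/4,\pi/4]^V$. Let $\Gamma$ be the random spanning subgraph of $G$ that contains each edge independently with probability $1-\kappa$. Then $\Xi(x)$ is the expectation of the total weight $\sum\prod_vw_v(\theta_v)$ of those $\theta$ for which all edges of $\Gamma$ are tight. This total weight is a product over the components of $\Gamma$.

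Consider one component. The configuration with $\theta_v=x_v$ at all its vertices, if it occurs, has weight at most $1$. Any other configuration has a vertex $v$ with $\theta_v\ne x_v$, and then $\|\theta_v\|>\pi/4-1/20$. Given $v$, there are at most four choices for $\theta_v$. Take a spanning tree of the component, rooted at $v$, that contains all edges of $\Gamma$ at $v$. Once the value at the parent of a vertex is known, tightness confines the value at that vertex to an arc of length $2\delta$. We sum over the vertices from the leaves towards the root, using \eqref{eq:arc}. Every vertex contributes a factor of at most $1$, and every child of $v$ a factor of at most $\lambda$. Therefore the component has total weight at most
\[
1+\sum_v4\lambda^{\deg_\Gamma(v)}\le\prod_v\left(1+4\lambda^{\deg_\Gamma(v)}\right),
\]
where $v$ ranges over its vertices.

To take expectations, let each vertex mark each incident edge independently with probability $p=1-\sqrt\kappa$. The edges marked at least once have the distribution of $\Gamma$. The numbers $X_v\le\deg_\Gamma(v)$ of edges marked by the vertices $v$ are independent, and $\E\lambda^{X_v}=(1-p(1-\lambda))^{d_v}$. Hence $\Xi(x)\le\prod_v(1+4e^{-\eta d_v})$.
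\end{proof}

\begin{lemma}\label{lem:mom}
Let $H$ be a graph, let $x$ have the distribution $\mu_H$, and let $v\in V(H)$.
\begin{itemize}
\item[(i)] We have $\E x_v=0$, $\E x_v^2\le C/(d_v+1)$, $\E x_v^4\le C/(d_v+1)^2$ and $\mathbb P(|x_v|>\delta/6)\le2e^{-\eta d_v}$.
\item[(ii)] If $u\ne v$ is not adjacent to $v$, then
\[
Z(H)\exp\left(-\frac{C}{d_u+1}-\frac C{d_v+1}\right)\le Z(H+uv)\le Z(H).
\]
\end{itemize}
\end{lemma}

\begin{proof}
The measure $\mu_H$ is invariant under $x\mapsto-x$, so $\E x_v=0$. By (a), the Hessian of its negative log-density dominates the quadratic form $\delta B$, where
\[
B(y)=\sum_uy_u^2+\sum_{uu'\in E(H)}(y_u+y_{u'})^2.
\]
Summing $y_v^2\le2(y_u+y_v)^2+2y_u^2$ over the neighbors $u$ of $v$ gives $(d_v+1)y_v^2\le2B(y)$. Theorem~\ref{thm:BL} now yields $\Var x_v\le2/(\delta(d_v+1))$. The same bound holds after the density is multiplied by $e^{ax_v}$ and renormalized, as this does not affect the Hessian. So it bounds the second derivative of $a\mapsto\log\E e^{ax_v}$, and hence $\E e^{ax_v}\le\exp\left(a^2/(\delta(d_v+1))\right)$ for all $a\in\R$. This implies (i).

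For (ii), note that $Z(H+uv)/Z(H)=\E\,q(x_u+x_v)\le1$. By (a) and Jensen's inequality, this ratio is at least $\exp\left(-\frac32\E(x_u+x_v)^2\right)$, and we apply (i).
\end{proof}

\begin{lemma}\label{lem:K}
We have $J(K)\ge(1-e^{-\eta d})Z(K)$.
\end{lemma}

\begin{proof}
By (b), the integrands of $J(K)$ and $Z(K)$ coincide on the box $[-\delta/6,\delta/6]^{2d}$. If $Z_0$ is their integral over this box, then $J(K)\ge Z_0-(J^*(K)-Z_0)$. Lemma~\ref{lem:mom}(i) gives $Z_0\ge(1-4de^{-\eta d})Z(K)$, and Lemma~\ref{lem:fold} gives $J^*(K)\le(1+4e^{-\eta d})^{2d}Z(K)$.
\end{proof}

\subsection{Regular graphs}

The log-concavity of $q$ allows us to pass to the bipartite double cover $H\times K_2$. This graph has two copies $v_0,v_1$ of each vertex $v$ of $H$, and the edges $u_0v_1$ and $u_1v_0$ for each edge $uv$ of $H$.

\begin{lemma}\label{lem:swap}
Every graph $H$ satisfies $Z(H)^2\le Z(H\times K_2)$.
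\end{lemma}

\begin{proof}
Both sides are integrals over pairs $(x_v,y_v)$, $v\in V(H)$, with vertex weights $g(x_v)g(y_v)$. An edge $uv$ has weight $q(x_u+x_v)q(y_u+y_v)$ on the left and $q(x_u+y_v)q(y_u+x_v)$ on the right.

Fix $a_v=\max\{x_v,y_v\}$ and $b_v=\min\{x_v,y_v\}$ for all $v$, and let $\eps_v\in\{\pm1\}$ record which of $x_v$ and $y_v$ is the larger. As $\log q$ is concave,
\[
q(a_u+a_v)q(b_u+b_v)\le q(a_u+b_v)q(b_u+a_v).
\]
Write these two numbers as $\alpha_{uv}-\beta_{uv}$ and $\alpha_{uv}+\beta_{uv}$, with $\alpha_{uv},\beta_{uv}\ge0$. The weight of $uv$ is then $\alpha_{uv}-\beta_{uv}\eps_u\eps_v$ on the left and $\alpha_{uv}+\beta_{uv}\eps_u\eps_v$ on the right. It remains to observe that
\[
\sum_{\eps}\prod_{uv\in E(H)}(\alpha_{uv}\pm\beta_{uv}\eps_u\eps_v)=2^{|V(H)|}\sum_F(\pm1)^{|F|}\prod_{e\in F}\beta_e\prod_{e\notin F}\alpha_e ,
\]
where $F$ runs over the sets of edges in which all degrees are even.
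\end{proof}

Let $\nu$ be the distribution under $\mu_K$ of the $d$ variables in one vertex class of $K$. It is exchangeable, and we denote its marginals on one and two coordinates by $\nu_1$ and $\nu_2$. The margin by which $K$ wins comes from the dependence between these variables.

\begin{lemma}\label{lem:dep}
We have $\|\nu_2-\nu_1\otimes\nu_1\|_1\ge\eta$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d$ be the variables in one class, let $S$ be their sum, and let $e^{-U}$ be the density of $\mu_K$. Let $\partial$ be the derivative along the vector that equals $1$ on this class and $-1$ on the other. The edge terms of $U$ are constant in this direction, so $\partial^2U\le6d$ by (a). Integration by parts gives
\[
\E(S\,\partial U)=\E\,\partial S=d\qquad\text{and}\qquad\E(\partial U)^2=\E\,\partial^2U\le6d .
\]
Hence $\E S^2\ge d/6$ by the Cauchy--Schwarz inequality. Since $\E S^2=d\,\E x_1^2+d(d-1)\E x_1x_2$ and $\E x_1^2\le C/d$, we get $\E x_1x_2\ge1/(7d)$. Using the Cauchy--Schwarz inequality and Lemma~\ref{lem:mom}(i) once more,
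\[
\frac1{49d^2}\le\left(\int x_1x_2\,d(\nu_2-\nu_1\otimes\nu_1)\right)^2\le2\,\E x_1^4\cdot\|\nu_2-\nu_1\otimes\nu_1\|_1\le\frac C{d^2}\|\nu_2-\nu_1\otimes\nu_1\|_1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:reg}
Let $H$ be a $d$-regular graph on $N$ vertices, $m$ of which lie in components not isomorphic to $K$. Then $Z(H)\le e^{-\eta m/d^3}Z(K)^{N/(2d)}$.
\end{lemma}

\begin{proof}
As $Z$ is multiplicative over components, we may assume that $H$ is connected and different from $K$. Then $H\times K_2$ either consists of two copies of $H$, or is connected and has more than $2d$ vertices. By Lemma~\ref{lem:swap}, it is thus enough to treat bipartite $d$-regular graphs $H$ with no component $K$.

Let $A$ and $B$ be the vertex classes of such a graph, and let $N(v)$ be the neighborhood of $v$. Multiplying $g$ by a constant affects both sides of the inequality equally, so we may suppose that $\tau=g(x)\,dx$ is a probability measure. With $\varphi(y_1,\dots,y_d)=\int\prod_iq(x+y_i)\,d\tau(x)$, we have
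\[
Z(H)=\int\prod_{v\in B}\varphi(x_{N(v)})\,d\tau^A\qquad\text{and}\qquad d\nu=\frac{\varphi^d}{Z(K)}\,d\tau^d .
\]
Let $x$ have the distribution $\mu_H$. For $S\subseteq A$, let $\mu_S$ be the distribution of $x_S$, and put $R(S)=\KL(\mu_S\|\tau^S)$. This is finite because $\varphi\le1$. For $v\in B$ put $R_v=\KL(\mu_{N(v)}\|\nu)$. Then
\begin{align*}
R(A)&=\sum_{v\in B}\E\log\varphi(x_{N(v)})-\log Z(H),\\
R_v&=R(N(v))-d\,\E\log\varphi(x_{N(v)})+\log Z(K),
\end{align*}
and consequently
\begin{equation}\label{eq:gap}
\frac N{2d}\log Z(K)-\log Z(H)=\frac1d\sum_{v\in B}R_v+\Big(R(A)-\frac1d\sum_{v\in B}R(N(v))\Big).
\end{equation}
Given a linear order on $A$, write $S_{<a}$ for the set of elements of $S$ that precede $a$. Each $a\in A$ lies in exactly $d$ of the sets $N(v)$. By the chain rule, the expression in parentheses in \eqref{eq:gap} equals
\begin{equation}\label{eq:chain}
\frac1d\sum_{v\in B}\sum_{a\in N(v)}\left(I(x_a;x_{A_{<a}})-I(x_a;x_{N(v)_{<a}})\right),
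\end{equation}
and every summand is nonnegative.

Let $v\in B$. Since its component is not $K$, there are vertices $v'\in B$, $a\in N(v)\cap N(v')$ and $b\in N(v')\setminus N(v)$. Fix such a choice for each $v$, and put $I_v=I(x_a;x_b)$. In a uniformly random order, $b$ is first and $a$ is second among the elements of $N(v)\cup\{b\}$ with probability $1/(d(d+1))$. When this happens, the summand of \eqref{eq:chain} indexed by $(v,a)$ is at least $I_v$. Moreover, each vertex serves as $v'$ for at most $d^2$ vertices $v$. Averaging over the order, we see that \eqref{eq:gap} is at least
\[
\frac1{2d^3}\sum_{v\in B}(I_v+R_{v'}).
\]
Both $a$ and $b$ lie in $N(v')$, so Pinsker's inequality gives
\begin{align*}
\|\nu_2-\nu_1\otimes\nu_1\|_1
&\le\|\nu_2-\mu_{\{a,b\}}\|_1+\|\mu_{\{a,b\}}-\mu_{\{a\}}\otimes\mu_{\{b\}}\|_1+\|\mu_{\{a\}}\otimes\mu_{\{b\}}-\nu_1\otimes\nu_1\|_1\\
&\le3\sqrt{2R_{v'}}+\sqrt{2I_v}.
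\end{align*}
By Lemma~\ref{lem:dep}, we have $I_v+R_{v'}\ge\eta$ for all $v\in B$, and the lemma follows.
\end{proof}

\subsection{The extremal graphs}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:stab}]
It suffices to prove Theorem~\ref{thm:stab}, since disjoint unions of copies of $K$ attain the bound in Theorem~\ref{thm:exact}. The number of valid colorings is multiplicative over components. So, by \eqref{eq:J}, we need to show that
\begin{equation}\label{eq:goal}
J(G)\le e^{-\eta n/d^3}J(K)^{n/(2d)}
\end{equation}
for every connected $n$-vertex graph $G\ne K$ of maximum degree at most $2s$. Put $\sigma=\sum_v|d_v-d|$.

In Lemma~\ref{lem:fold}, the factor $1+4e^{-\eta d_v}$ is at most $\exp(4e^{-\eta d/2})$ if $d_v\ge d/2$, and at most $5\le e^{4|d_v-d|/d}$ otherwise. Thus
\begin{equation}\label{eq:step1}
J(G)\le Z(G)\,\gamma^\sigma\exp\left(4\sigma/d+ne^{-\eta d}\right).
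\end{equation}

We now make the graph regular. As long as some vertex has degree greater than $d$, delete one of its edges. After at most $\sigma$ deletions we reach a graph $G_0$ whose degrees $d'_v$ satisfy $d'_v\le d$ and $\sum_v(d-d'_v)\le\sigma$. Take $2d$ disjoint copies of $G_0$. For each $v$, add a $(d-d'_v)$-regular bipartite graph between the first $d$ and the last $d$ copies of $v$. This yields a $d$-regular graph $H$ on $2dn$ vertices. We apply Lemma~\ref{lem:mom}(ii) to one edge at a time. As
\[
\sum_{i=d'_v+1}^{d}\frac1i\le\frac{d-d'_v}{d}\,(1+\log d),
\]
we obtain
\begin{equation}\label{eq:step2}
Z(G)\le Z(G_0)\le Z(H)^{1/(2d)}\,e^{C\sigma\log d/d}.
\end{equation}

At most $6d\sigma$ vertices of $H$ are endpoints of a deleted or an added edge. A component of $H$ containing none of them is a copy of $G$, because $G$ is connected. So $H$ has at most $6d\sigma$ components isomorphic to $K$, and these cover at most $12d^2\sigma$ vertices. By Lemma~\ref{lem:reg},
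\begin{equation}\label{eq:step3}
Z(H)^{1/(2d)}\le Z(K)^{n/(2d)}\exp\left(-\eta n/d^3+C\sigma/d^2\right).
\end{equation}
Combining \eqref{eq:step1}, \eqref{eq:step2}, \eqref{eq:step3} and Lemma~\ref{lem:K}, we arrive at
\[
J(G)\le J(K)^{n/(2d)}\exp\left(-n\left(\frac\eta{d^3}-Ce^{-\eta d}\right)-\sigma\left(\log\frac1\gamma-\frac{C\log d}d\right)\right).
\]
For large $d$ this implies \eqref{eq:goal}.
\end{proof}

\section{The asymptotic behavior of $b_{k,t}$}\label{sec:asy}

We return to an arbitrary fixed number $k$ of colors. At a vertex of deficiency $i\le s$, the color frequencies allowed in a valid coloring are the vectors $(s-m_1,\dots,s-m_k)$, where the $m_l$ are nonnegative integers with sum $i$. There are $\binom{i+k-1}{k-1}$ of them. Put
\[
a_i=\binom{i+k-1}{k-1}k^{-i/2}.
\]
The ratio $a_{i+1}/a_i=(i+k)/((i+1)\sqrt k)$ is at least $1$ if and only if $i\le\sqrt k$. Hence $a_i$ is largest for $i=j=\lfloor\sqrt k\rfloor+1$, and $a_j\ge a_0=1$.

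\begin{proof}[Proof of Theorem~\ref{thm:asy}]
Since $p(ks)=\sqrt k\,(2\pi s)^{-(k-1)/2}$, our aim is to show that
\[
b_{k,t}=\left(1+O(\log s/\sqrt s)\right)k^{ks/2}\,a_j\,p(ks).
\]
For $d=ks-j$, the number $A$ in Lemma~\ref{lem:lower} is $(1+O(1/s))\binom{j+k-1}{k-1}k^d\,p(ks)$ by Stirling's formula. This gives the lower bound.

For the upper bound, let $G=(V,E)$ have maximum degree at most $ks$. Put $i_0=\lceil k\log_ks\rceil$, $D=ks-i_0$ and $U=\{v\in V: j_v\le i_0\}$. Let
\[
p'=p(D)\,e^{C\log D/\sqrt D}=\left(1+O(\log s/\sqrt s)\right)p(ks),
\]
where $C$ is given by Theorem~\ref{thm:point}. Ignore the constraints at the vertices outside $U$, and apply that theorem to each choice of allowed frequencies on $U$. As $|E|=\sum_v(ks-j_v)/2$, we get
\[
c_{k,S_t}(G)\le k^{|E|}\prod_{v\in U}\binom{j_v+k-1}{k-1}p'=\prod_{v\in U}\left(k^{ks/2}a_{j_v}p'\right)\prod_{v\notin U}k^{(ks-j_v)/2}.
\]
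For $v\notin U$ and large $s$ we have $k^{-j_v/2}\le s^{-k/2}\le p'$. Every factor on the right is therefore at most $k^{ks/2}a_jp'$, and so is $b_{k,t}$.
\end{proof}

\section{Open problems and concluding remarks}\label{sec:final}

We have not tried to optimize $t_0$ in Theorem~\ref{thm:exact}, but some lower bound on $t$ is necessary. The graph $K_{2,2}$ has $16$ valid colorings for $k=2$ and $t=3$, which gives a growth rate of only $2$. The correct value in this case can be obtained from the simpler parts of our argument.

\begin{proposition}\label{prop:three}
We have $b_{2,3}=c_{2,S_3}(K_{3,3})^{1/6}=102^{1/6}$.
\end{proposition}

\begin{proof}
At a vertex of degree $4$, the color of any edge is determined by the other three. Deleting such an edge does not decrease the number of valid colorings, so we may assume that $G$ has maximum degree at most $3$. Let $H$ be the subgraph induced by its $m$ vertices of degree $3$. The indicator that three colors $y_1,y_2,y_3\in\{\pm1\}$ are not all equal is $\frac34\left(1-\frac13(y_1y_2+y_1y_3+y_2y_3)\right)$. Expanding the product of these indicators gives $c_{2,S_3}(G)=2^{|E(G)|}(3/4)^mZ'(H)$, where
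\[
Z'(H)=\sum_F(-1/3)^{|F|}=2^{-m}\sum_{x\in\{\pm1\}^{V(H)}}\prod_{uv\in E(H)}\left(1-\frac{x_ux_v}3\right)
\]
and $F$ runs over the sets of edges of $H$ in which all degrees are even.

The edge weight equals $q(x_u+x_v)$ for the log-concave function $q(y)=\frac43\,2^{-y^2/4}$, so the proof of Lemma~\ref{lem:swap} gives $Z'(H)^2\le Z'(H\times K_2)$. In a bipartite graph every $|F|$ is even, and thus $Z'$ does not decrease when we add edges that keep the graph bipartite. We may therefore complete six copies of $H\times K_2$ to a cubic bipartite graph, as in Section~\ref{sec:extremal}. The identity \eqref{eq:gap} holds for $Z'$ as well, with $d=3$, and its right-hand side is nonnegative; this is the inequality of Galvin and Tetali~\cite{GT}. It follows that $Z'(H)\le Z'(K_{3,3})^{m/6}$.

Now $2^9(3/4)^6Z'(K_{3,3})=c_{2,S_3}(K_{3,3})=102$. Hence, if $G$ has $n$ vertices, then
\[
c_{2,S_3}(G)\le2^{n-m}\,102^{m/6}\le102^{n/6},
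\]
with equality for $K_{3,3}$.
\end{proof}

It is natural to ask whether, for two colors and every $t$, the growth rate is attained by some balanced complete bipartite graph. For three or more colors our result is only asymptotic, and we expect the following exact statement.

\begin{conjecture}\label{conj}
Let $k\ge3$ be an integer that is not a square, let $t$ be sufficiently large, and let $d=k(t-1)-\lfloor\sqrt k\rfloor-1$. Then $b_{k,t}=c_{k,S_t}(K_{d,d})^{1/(2d)}$.
\end{conjecture}

Squares are excluded because in that case $a_{\sqrt k}=a_{\sqrt k+1}$, so that two degrees compete. Two new difficulties arise in Conjecture~\ref{conj}. The Fourier integrand is no longer real near its maximum, and the ordering used in Lemma~\ref{lem:swap} has no obvious substitute in higher dimensions.

\end{document}
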